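\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dt}{\partial_\tau}
\newcommand{\dz}{\partial_z}
\newcommand{\nb}{\nabla_{x,z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\ez}{\mathbf e_z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\Oi}{\mathcal O_\infty}
\newcommand{\Ot}{\mathcal O_2}
\newcommand{\sech}{\operatorname{sech}}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{thm}[lemm]{Theorem}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Convergence for water waves over a rough bottom]{Convergence of the shallow water approximation for water waves over a rough bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

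\begin{abstract}
We consider the nonlinear water waves equations over a rapidly oscillating bottom, in the combined shallow water and homogenization limit of Craig, Lannes and Sulem. Their two-scale model was known to be consistent with the equations. We prove that the exact solution exists as long as the shallow water solution is smooth and nonresonant, and that it follows the model with an error smaller than the oscillating corrector. The result holds in one and two horizontal dimensions, for periodic and nonperiodic bottoms, provided that the second harmonics of the bottom are also nonresonant. For periodic bottoms in one horizontal dimension this extra condition is removed for almost every value of the period. We also prove that the approximation fails at every resonance between the current and a Fourier mode of the bottom.
\end{abstract}

\maketitle

\section{Introduction}

A long wave travelling over a rippled sea bed carries a current, and this current prints a short scale pattern on the free surface as it passes over the ripples. A description of both scales calls for a shallow water expansion and for a homogenization procedure. Craig, Lannes \& Sulem \cite{CLS} carried out the two together, for ripples whose wavelength is comparable to the depth. They obtained a model made of the flat bottom shallow water equations and of a nonlocal corrector. Their main theorem says that, when the current does not resonate with the bottom, the model is \emph{consistent}: it satisfies the water waves equations up to a small residual. It does not say whether exact solutions exist for a time independent of the small parameter, nor whether they stay close to the model.

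The present paper gives a positive answer to both questions, under a condition on the second harmonics of the bottom which is generically satisfied by periodic bottoms in one horizontal dimension. The error is small enough for the corrector to be identified in the exact solution. We show in addition that the nonresonance condition of \cite{CLS} is necessary for the model to be uniformly accurate.

Effective long wave models over rapidly varying bottoms go back to Rosales \& Papanicolaou \cite{RP}, and were developed in a Hamiltonian framework by Craig, Guyenne, Nicholls \& Sulem \cite{CGNS}. For the linearized equations there are rigorous results, such as the Bloch theory of Craig, Gazeau, Lacave \& Sulem \cite{CGLS} and the shallow water limit over a discontinuous bottom of Paulsen \cite{Pa}. For the nonlinear problem in the regime of \cite{CLS}, the strongest result that we know of is due to Gloria \& Lee \cite{GL}. They extend the consistency theorem, with the same rates, to nonperiodic and random bottoms. They describe the passage from consistency to convergence as a major open problem, and point out that it requires a stability estimate which is uniform in the oscillating bottom.

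When the bottom is flat or slowly varying, convergence to the shallow water equations was proved by Kano \& Nishida \cite{KN} for analytic data, and by Alvarez-Samaniego \& Lannes \cite{AL} and Iguchi \cite{Ig} in Sobolev spaces. Fradin \cite{Fr} includes vorticity and density variations. These theorems need bounds on many derivatives of the bottom at the scale of the long wave, which fail here from the second derivative on. The recent paper of Fradin \& Melinand \cite{FM} is concerned with a different uniformity, that of large times over a bathymetry of large amplitude.

We borrow several techniques. Our basic estimate is a relative energy inequality; see Wiedemann \cite{Wi} for the method, and Ifrim, Pineau, Tataru \& Taylor \cite{IPTT} for a related distance between free boundary flows. Higher derivatives are estimated on the Euler equations with the good unknown of Alinhac \cite{Al}, as in Masmoudi \& Rousset \cite{MR} and in \cite{Fr}. Energy and Strichartz estimates were combined for water waves by Alazard, Burq \& Zuily \cite{ABZ} and, to extend lifespans, by Zheng \cite{Zh}. The idea of adding up dispersive estimates proved on short time intervals is found in Bahouri \& Chemin \cite{BC}. Resonant harmonics are treated with Duhamel's formula and the oscillatory solutions of Lax \cite{Lax}.

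\subsection{General setting}

Let $d=1$ or $2$, let $\mu\ll1$ be the shallowness parameter, and put $\gamma=\sqrt\mu$. In the regime of \cite{CLS} the fluid occupies the region $-1+\gamma b(X/\gamma)<z<\zeta(t,X)$, $X\in\R^d$. The elevation $\zeta$ and the surface potential $\psi$ satisfy
\begin{equation}\label{WW}
\left\{\begin{array}{l}
\displaystyle \partial_t\zeta-\frac1\mu G_\mu\psi=0,\\[2mm]
\displaystyle \partial_t\psi+\zeta+\frac12|\nabla_X\psi|^2
-\mu\frac{(\frac1\mu G_\mu\psi+\nabla_X\zeta\cdot\nabla_X\psi)^2}{2(1+\mu|\nabla_X\zeta|^2)}=0 .
\end{array}\right.
\end{equation}
Here $G_\mu\psi=(\dz\Phi-\mu\nabla_X\zeta\cdot\nabla_X\Phi)|_{z=\zeta}$, where $\Phi$ solves $\mu\Delta_X\Phi+\dz^2\Phi=0$, equals $\psi$ on the surface and has zero conormal derivative on the bottom. The velocity is $u=(\nabla_X\Phi,\gamma^{-1}\dz\Phi)$. A \emph{smooth solution} is one for which $(\zeta,\nabla_X\psi)$ is $C^\infty$ in time with values in $H^\infty(\R^d)$ and the depth has a positive lower bound.

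Throughout the paper we fix a solution of the shallow water equations
\begin{equation}\label{SW}
\partial_t\zeta_0+\nabla_X\cdot(h_0V_0)=0,\qquad
\partial_t\psi_0+\zeta_0+\tfrac12|V_0|^2=0,
\end{equation}
where $h_0=1+\zeta_0$ and $V_0=\nabla_X\psi_0$. We assume that $(\zeta_0,V_0)\in C^\infty([0,T];H^\infty)$ and $\inf h_0>0$. The time $T$ need not be small.

Except in Section \ref{sec:bragg}, $b\ne0$ is a real bounded function whose spectrum $K=\operatorname{supp}\hat b$ is compact and does not contain $0$. All derivatives of $b$ are then bounded. Set
\[
\omega(h,k)=\big(|k|\tanh(h|k|)\big)^{1/2},\qquad
\cD_k(t,X)=\omega(h_0,k)^2-(k\cdot V_0)^2 .
\]
The nonresonance hypotheses of \cite{CLS} and of \cite{GL} both imply
\begin{equation}\label{NR}
\cD_k(t,X)\neq0\qquad\text{for all }k\in K,\ (t,X)\in[0,T]\times\R^d .
\end{equation}
Since $\cD_k\to|k|\tanh|k|$ as $|X|\to\infty$, condition \eqref{NR} forces $\cD_k>0$, and by compactness $\cD_k\ge c>0$ for $k\in K$.

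\begin{rema}
The compactness of $K$ is no restriction with respect to \cite{CLS,GL}. Indeed \eqref{NR} gives $(k\cdot V_0)^2<|k|$ on $K$. If $K$ were unbounded, there would be a unit vector $e$ with $e\cdot V_0\equiv0$. Then $(e\cdot\nabla_X)V_0=\nabla_X(e\cdot V_0)=0$, so $V_0\in L^2$ would vanish and the flow would be at rest.
\end{rema}

\subsection{Presentation of results}

The approximation of \cite{CLS} is
\begin{equation}\label{ansatz}
\zeta_a=\zeta_0+\gamma\zeta_1(t,X,X/\gamma),\qquad
\psi_a=\psi_0+\gamma^2\psi_1(t,X,X/\gamma),
\end{equation}
where the correctors are functions of $(t,X,Y)$ defined, with $D_Y=-i\nabla_Y$, by
\begin{equation}\label{cell}
\begin{gathered}
\begin{pmatrix}\zeta_1\\ \psi_1\end{pmatrix}
=\mathsf A(D_Y)^{-1}\begin{pmatrix}\sech(h_0|D_Y|)\,V_0\cdot\nabla_Yb\\ 0\end{pmatrix},\\
\mathsf A(k)=\begin{pmatrix} ik\cdot V_0&-\omega(h_0,k)^2\\ 1& ik\cdot V_0\end{pmatrix}.
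\end{gathered}
\end{equation}
Note that $\det\mathsf A(k)=\cD_k$. It is proved in \cite{CLS,GL} that \eqref{ansatz} satisfies the two equations \eqref{WW} up to $O(\mu^{3/8})$ in $L^2$ and $O(\mu^{3/4})$ in $H^{1/2}$ respectively.

Quadratic interactions create the wave numbers $K+K$, which may resonate even though \eqref{NR} holds. We treat three situations, each with its own rate $\eps$.
\begin{itemize}
\item[\bf(a)] $d=1,2$, $K$ is finite, and $\cD_k$ has no zero for $k\in(K+K)\setminus\{0\}$. Then $\eps=\gamma^2$.
\item[\bf(b)] $d=1,2$, $K$ is arbitrary, and $\cD_k\geq c|k|^2$ for $k\in K+K$, with $c>0$. Then $\eps=\gamma^2|\log\gamma|$.
\item[\bf(c)] $d=1$, $K$ is finite, and $\nabla_{t,X}\cD_k\ne0$ at every zero of $\cD_k$, for $k\in(K+K)\setminus\{0\}$. Then $\eps=\gamma^{3/2}$.
\end{itemize}
If $K\subset\{|k|\le\kappa\}$, both \eqref{NR} and (b) hold as soon as $|V_0|^2<\tanh(2\kappa h_0)/(2\kappa)$ everywhere. No periodicity or ergodicity is needed for this. Case (c) allows the harmonics to resonate. For any given shallow water solution it holds for almost every period of the bottom (Remark \ref{sard}).

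Our main result is Theorem \ref{main}. Assume \eqref{NR} and one of (a), (b), (c). For small $\gamma$, the solution of \eqref{WW} with data $(\zeta_a,\psi_a)|_{t=0}$ exists on all of $[0,T]$, and for every $s$
\begin{equation}\label{err}
|\zeta-\zeta_a|_{H^s_\gamma}+|\nabla_X\psi-\nabla_X\psi_a|_{H^s_\gamma}\le C_s\,\eps ,
\end{equation}
where $|F|^2_{H^s_\gamma}=\sum_{|\alpha|\le s}|(\gamma\partial_X)^\alpha F|_{L^2}^2$. The corrector terms are of order $\gamma$ in these norms, while $\eps=o(\gamma)$.

Two further results complete it. Under \eqref{NR} alone, solutions with bounded elevation that start $O(\gamma)$-close to the shallow water flow in the energy norm remain so as long as they exist (Theorem \ref{energythm}). If \eqref{NR} fails at one point and the bottom is periodic, then near that point every solution differs from the shallow water flow by at least $c\gamma^{1/2}$ in the uniform norm (Theorem \ref{braggthm}). This is much larger than the corrector.

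We do not prove existence on $[0,T]$ under \eqref{NR} alone. Resonant harmonics remain open when $d=2$, and when $d=1$ if they are degenerate or $K$ is infinite. Nor do we decide whether the leading term \eqref{SW} survives when \eqref{NR} fails.

The proof is written at the scale of the depth. There all derivatives of the approximate flow are $O(\gamma)$ and the time interval has length $T/\gamma$, so that the linear growth of the error is bounded. The difficulty is nonlinear. At this scale the Sobolev embedding bounds the error pointwise only by $\gamma^{-d/2}\eps$, and the energy method needs this to be $o(\gamma)$. Section \ref{sec:exp} improves the approximation until $\gamma^{-d/2}\eps\le\gamma|\log\gamma|$. Section \ref{sec:stab} gains the missing factor from the dispersion of short waves.

\section{Euler equations at the scale of the depth}\label{sec:euler}

Put $x=X/\gamma$, $\tau=t/\gamma$, $\phi=\Phi/\gamma$ and $B=-1+\gamma b(x)$. From now on $\nabla$ and $\Delta$ act on $x$. In the domain $\Omega=\{B<z<\zeta\}$, the velocity $u=(V,W)=\nb\phi$ and the dynamic pressure $p=-\dt\phi-\frac12|u|^2$ satisfy
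\begin{equation}\label{euler}
\left\{\begin{array}{ll}
\dt u+u\cdot\nb u+\nb p=0,\quad \nb\cdot u=0&\text{in }\Omega,\\
\dt\zeta=u\cdot\bn,\quad p=\zeta&\text{on }z=\zeta,\\
u\cdot\bn=0&\text{on }z=B.
\end{array}\right.
\end{equation}
Here $\bn=(-\nabla\zeta,1)$ on the surface and $\bn=(-\nabla B,1)$ on the bottom. We need the local Cauchy theory only for fixed $\gamma$, in the following form.

\begin{thm}[{Lannes \cite[Theorem 5.3]{La}}]\label{local}
Let $B$ be bounded with all its derivatives, with $\sup B<0$. Consider data such that $(\zeta,\nabla\psi)\in H^\infty$ and $\inf(\zeta-B)>0$, and whose velocity satisfies $|\nabla^2B(V,V)|\le1/2$ on the bottom. Then there is a unique smooth solution on a time interval of positive length.
\end{thm}

\subsection{Notation}

Constants never depend on $\gamma$, which is always taken small. We write $F_H$ and $F_z$ for the horizontal and vertical parts of a vector $F$.

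Fix $M>\sup\zeta_0$. For a function $F$ of $(\tau,x,z)\in[0,T/\gamma]\times\R^d\times[-2,M]$, we write $F=\Oi(A)$ if $F$ and each of its derivatives in $(\tau,x,z)$ is bounded by a constant times $A$. We write $F=\Ot(A)$ if the same holds in the norm of $L^\infty_\tau L^2(dX;L^\infty_z)$, where $dX=\gamma^d\,dx$. Thus $\Oi(A)\,\Ot(A')=\Ot(AA')$.

The norms of $H^s(\R^d)$ and of $H^s(\Omega_0)$, where $\Omega_0=\R^d\times(-1,0)$, are denoted by $|\cdot|_s$ and $\|\cdot\|_s$. They refer to the variable $x$ and the measure $dx$, so that $|F|_s=\gamma^{-d/2}|F|_{H^s_\gamma}$.

\subsection{Reference flows and relative energy}

Given smooth functions $\zeta_*(\tau,x)$ and $\phi_*(\tau,x,z)$, let $Q_*=\int_B^z\nabla\phi_*\,dz'$ and define the residuals
\begin{equation}\label{residuals}
\begin{gathered}
R_0=\dz\phi_*+\nabla\cdot Q_*,\qquad
R_1=\dt\zeta_*+\nabla\cdot(Q_*|_{z=\zeta_*}),\\
R_2=\zeta_*+\big(\dt\phi_*+\tfrac12|\nb\phi_*|^2\big)\big|_{z=\zeta_*}.
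\end{gathered}
\end{equation}
The equation $R_0=0$ contains both Laplace's equation and the bottom condition.

\begin{defi}
The pair $(\zeta_*,\phi_*)$ is a \emph{reference flow of accuracy $\eps$} if $\zeta_*-\zeta_0$ and $\nabla_{\tau,x,z}(\phi_*-\psi_0/\gamma)$ are both $\Oi(\gamma)$ and $\Ot(\gamma)$, and if
\[
R_0,\ R_1,\ \nabla R_2=\Ot(\gamma\eps).
\]
We then set $\delta=\gamma^{-d/2}\eps$.
\end{defi}

The velocity and the pressure of a reference flow are
\begin{gather*}
u_*=(V_*,W_*)=(\nabla\phi_*,-\nabla\cdot Q_*)=\nb\phi_*-R_0\ez,\\
p_*=R_2-\dt\phi_*-\tfrac12|\nb\phi_*|^2 .
\end{gather*}
The field $u_*$ is exactly divergence free and tangent to the bottom. On $z=\zeta_*$ we have $p_*=\zeta_*$ and $\dt\zeta_*+V_*\cdot\nabla\zeta_*-W_*=R_1$. The definition gives
\begin{equation}\label{slow}
u_*-(V_0,0)=\Oi(\gamma),\qquad \nabla_{\tau,x,z}(B,\zeta_*,u_*,p_*)=\Oi(\gamma).
\end{equation}
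The momentum residual $f=\dt u_*+u_*\cdot\nb u_*+\nb p_*$ equals
\[
f=\nb R_2-(\dt R_0+u_*\cdot\nb R_0)\ez-R_0\,\dz\nb\phi_*=\Ot(\gamma\eps).
\]
So $f$, $R_0$, $R_1$ and their derivatives are $O(\gamma\delta)$ in $L^2(dx;L^\infty_z)$.

For a smooth solution with $\zeta\le M$, put $\eta=\zeta-\zeta_*$, $v=u-u_*$ and $q=p-p_*$. In $\Omega$ we have
\begin{equation}\label{pert}
\begin{gathered}
\dt v+\nb q+F=0,\qquad F=u\cdot\nb v+v\cdot\nb u_*+f,\\
\nb\cdot v=0,\qquad v=\nb(\phi-\phi_*)+R_0\ez .
\end{gathered}
\end{equation}
On the bottom $v\cdot\bn=0$, and on the surface $z=\zeta$
\begin{equation}\label{pertsurf}
q=\eta+G_1(\tau,x,\eta),\qquad
\dt\eta+V_*\cdot\nabla\eta=v\cdot\bn+G_2(\tau,x,\eta)-R_1 .
\end{equation}
Here
\[
G_1=p_*|_{\zeta_*}-p_*|_{\zeta_*+\eta},\qquad
G_2=(u_*|_{\zeta_*+\eta}-u_*|_{\zeta_*})\cdot(-\nabla\zeta_*,1).
\]
These two functions vanish at $\eta=0$, and by \eqref{slow} they are $O(\gamma)$ with all their derivatives.

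The function $\mathfrak p=z-p_*$ vanishes on $z=\zeta_*$, and $\dz\mathfrak p=1+O(\gamma)$. Hence the relative energy
\[
\cE_0=\frac12\int_\Omega|v|^2\,dx\,dz+\int_{\R^d}\int_{\zeta_*}^{\zeta}\mathfrak p\,dz\,dx
\]
is comparable to $\int_\Omega|v|^2+|\eta|_0^2$.

\begin{prop}\label{relative}
Every smooth solution with $\zeta\le M$ satisfies $\frac{d}{d\tau}\cE_0\le C\gamma(\cE_0+\delta^2)$, where $C$ does not depend on the solution.
\end{prop}

\begin{proof}
The domain moves with $u$, and $q=\mathfrak p$ on the surface. By \eqref{pert}, the derivative of the first term of $\cE_0$ is
\[
-\int_{\R^d}(\mathfrak p\,v\cdot\bn)|_{z=\zeta}\,dx-\int_\Omega v\cdot(v\cdot\nb u_*+f).
\]
The derivative of the second term is $\int(\mathfrak p\,u\cdot\bn)|_{z=\zeta}+\int\!\int_{\zeta_*}^\zeta\dt\mathfrak p$. The divergence theorem between the two graphs gives $\int(\mathfrak p\,u_*\cdot\bn)|_{z=\zeta}=\int\!\int_{\zeta_*}^\zeta u_*\cdot\nb\mathfrak p$. Therefore
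\[
\frac{d\cE_0}{d\tau}=\int_{\R^d}\int_{\zeta_*}^\zeta(\dt+u_*\cdot\nb)\mathfrak p\,dz\,dx-\int_\Omega v\cdot(v\cdot\nb u_*+f).
\]
The first integrand equals $-R_1\dz\mathfrak p$ on $z=\zeta_*$, and its $z$-derivative is $O(\gamma)$ by \eqref{slow}. It is thus $O(|R_1|+\gamma|\eta|)$ between the graphs. We conclude with \eqref{slow} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Flattening of the domain}\label{sec:flat}

For higher derivatives we use the coordinates $(x,r)\in\Omega_0$ given by
\[
z=\sigma(\tau,x,r)=(1+r)\zeta-rB,\qquad h=\partial_r\sigma=\zeta-B .
\]
We assume here that $|\eta|_{L^\infty}$ is small, so that $h$ is bounded below and $\zeta<M$. The symbols $\partial_0=\dt,\partial_1,\dots,\partial_d,\dz$ keep their Eulerian meaning. The derivatives in the new coordinates are the commuting vector fields
\[
Z_i=\partial_i+(Z_i\sigma)\dz\quad(0\le i\le d),\qquad Z_r=h\dz .
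\]
We write $Z=(Z_1,\dots,Z_d,Z_r)$ and $\nabla\sigma=(Z_1\sigma,\dots,Z_d\sigma)$. The operator $Z^\alpha$, $\alpha\in\mathbb N^d$, involves $Z_1,\dots,Z_d$ only. By \eqref{slow},
\begin{equation}\label{sigma}
Z_i\sigma=(1+r)\partial_i\eta+O(\gamma)\qquad(0\le i\le d),
\end{equation}
where the last term is $O(\gamma)$ with all its derivatives and does not depend on $\eta$.

Products are always estimated by the following rule. Each coefficient is a smooth function of $(\tau,x,r,\eta,\nabla\eta)$ with bounded derivatives. Its value at $\eta=0$ is estimated in $W^{k,\infty}$, and the rest in $H^k$ by Moser's inequality. In a product of derivatives of the unknowns, the factor with the most derivatives is put in $L^2$ and the others in $L^\infty$. In this way no $L^2$-based norm of $b$ or $\zeta_*$ is used.

The equation $\nb\cdot(\nb g+F)=0$, with $\bn\cdot(\nb g+F)=0$ on the bottom and $g=g^0$ on the surface, becomes
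\begin{equation}\label{ell}
Z\cdot(PZg+\widetilde F)=0,\qquad \ez\cdot(PZg+\widetilde F)|_{r=-1}=0,\qquad g|_{r=0}=g^0,
\end{equation}
where
\[
P=\begin{pmatrix}hI&-\nabla\sigma\\-\nabla\sigma^T&(1+|\nabla\sigma|^2)/h\end{pmatrix},\qquad
\widetilde F=(hF_H,\,F_z-\nabla\sigma\cdot F_H).
\]

\begin{lemm}\label{elliptic}
Let $s\ge10$, let $g$ solve \eqref{ell} with $Zg\in H^\infty$, and put $A_k=\|\widetilde F\|_k+|\nabla g^0|_k$. Then
\[
\|Zg\|_{s-2}\le CA_{s-2},\qquad \|Zg\|_{s-1}\le C(A_{s-1}+|\eta|_sA_{s-2}),
\]
where $C$ depends on $\eta$ only through a bound for $|\eta|_{s-1}$.
\end{lemm}

\begin{proof}
We use induction on the order $k\le s-1$. For $|\alpha|\le k$, apply $Z^\alpha$ to \eqref{ell} and test with $Z^\alpha(g-g^0)$, where $g^0$ is extended as a function independent of $r$. Since $P$ is coercive, $\|ZZ^\alpha g\|_0\le C(A_k+\|[Z^\alpha,P]Zg\|_0)$. The remaining derivatives are obtained, one vertical derivative at a time, by solving the equation for $Z_r^2g$. In both steps the commutators are sums of products in which the coefficient carries $j\ge1$ derivatives and $Zg$ carries at most $k-j$. Their $L^2$ norm is at most $C\|Zg\|_{k-1}$ if $1\le k\le s-2$, and at most $C(1+|\eta|_s)\|Zg\|_{s-2}$ if $k=s-1$.
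\end{proof}

\section{Multiple scale expansions beyond the first corrector}\label{sec:exp}

In this section we assume \eqref{NR} and construct reference flows.

\subsection{The Ansatz and its residual}

Let $\cP$ be the space of smooth profiles $F(t,X,Y,z)$, $Y\in\R^d$, that lie in $L^\infty_tL^2_XL^\infty_{Y,z}$ together with all their derivatives. Let $\cP(E)$ be the subspace of those whose spectrum in $Y$ lies in $E$. A profile is identified with $F(\gamma\tau,\gamma x,x,z)$, which is both $\Ot(1)$ and $\Oi(1)$. On profiles, $\dt=\gamma\partial_t$ and $\nabla=\nabla_Y+\gamma\nabla_X$.

All our profiles have bounded spectrum, so symbols can be cut off at large $k$. A symbol that is smooth and compactly supported in $k$, with bounded derivatives in $(t,X,z,k)$, acts boundedly on $\cP$, because its kernel in $Y$ is integrable. If $\cD_k\ge c|k|^2$ on $E$, we interpret $1/\cD_k$ as $|k|^{-2}\vartheta(\cD_k/|k|^2)$, where $\vartheta$ is smooth and $\vartheta(y)=1/y$ for $y\ge c/2$. This changes nothing near $E\setminus\{0\}$, and it gives a symbol that is smooth for $k\neq0$.

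Since $V_0\cdot\nabla_Yb\in\cP(K)$ and $0\notin K$, formula \eqref{cell} defines $\zeta_1,\psi_1\in\cP(K)$. Following the cell problem of \cite{CLS}, we put $\phi_a=\psi_0/\gamma+\gamma\phi_1$, with
\begin{gather*}
\phi_1=\mathsf c(z,D_Y)\psi_1+\frac{\sinh((z-\zeta_0)|D_Y|)}{|D_Y|\cosh(h_0|D_Y|)}\,V_0\cdot\nabla_Yb-\frac{(z+1)^2}{2}\Delta_X\psi_0,\\
\mathsf c(z,k)=\frac{\cosh((z+1)|k|)}{\cosh(h_0|k|)} .
\end{gather*}
Let $K_2=K\cup(K+K)$. This set contains $0$, because $K=-K$.

\begin{prop}\label{first}
The residuals of $(\zeta_a,\phi_a)$ have the form $R_i=\gamma^2\rho_i+\Ot(\gamma^3)$ with $\rho_i\in\cP(K_2)$. Moreover $\rho_1=\nabla_Y\cdot\widetilde\rho_1$ with $\widetilde\rho_1\in\cP(K_2)$. In particular $(\zeta_a,\phi_a)$ is a reference flow of accuracy $\gamma$.
\end{prop}

\begin{proof}
Expand \eqref{residuals} in $\gamma$ by Taylor's formula, with $(t,X,Y,z)$ fixed. The coefficients of $\gamma^2$ are at most quadratic in $(b,\zeta_1,\phi_1)$. Every term, including the third order remainders, is a product of an element of $\cP$ and of factors that are bounded with all their derivatives. The only term of order zero is in $R_2$, and it vanishes by \eqref{SW}. The coefficients of $\gamma$ in $R_0$, $R_1$, $R_2$ are
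\begin{align*}
&\dz\phi_1+(z+1)\Delta_X\psi_0-V_0\cdot\nabla_Yb+\textstyle\int_{-1}^z\Delta_Y\phi_1\,dz',\\
&\partial_t\zeta_0+\nabla_X\cdot(h_0V_0)+V_0\cdot\nabla_Y(\zeta_1-b)+\textstyle\int_{-1}^{\zeta_0}\Delta_Y\phi_1\,dz,\\
&\zeta_1+V_0\cdot\nabla_Y\psi_1 .
\end{align*}
The sum of the first two terms of $\phi_1$ is harmonic in $(Y,z)$. Its $z$-derivative equals $V_0\cdot\nabla_Yb$ at $z=-1$, and $\omega(h_0,D_Y)^2\psi_1+\sech(h_0|D_Y|)V_0\cdot\nabla_Yb$ at $z=\zeta_0$. So the three coefficients vanish, by \eqref{SW} and \eqref{cell}.

Finally, write $Q_*|_{z=\zeta_a}=h_0V_0+\gamma Q_1+\gamma^2Q_2+\Ot(\gamma^3)$. Then
\[
\rho_1=\partial_t\zeta_1+\nabla_X\cdot Q_1+\nabla_Y\cdot Q_2,\qquad
Q_1=(\zeta_1-b)V_0+\int_{-1}^{\zeta_0}\nabla_Y\phi_1\,dz .
\]
The first two terms of $\rho_1$ belong to $\cP(K)$. They are divergences in $Y$ since $0\notin K$.
\end{proof}

An accuracy $\gamma$ is only the size of the corrector, so we must improve it. Let $\gamma^2\le\eps\le\gamma$, and consider a pair $(\zeta',\phi')$ such that
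\begin{equation}\label{size}
\zeta'\ \text{ and }\ \nabla_{\tau,x,z}\phi'\ \text{ are both }\Oi(\gamma)\text{ and }\Ot(\eps).
\end{equation}
Adding it to $(\zeta_a,\phi_a)$ changes $R_i$ by $L_i+\Ot(\gamma\eps)$, where
\begin{gather*}
L_0=\dz\phi'+\int_{-1}^z\Delta\phi'\,dz',\qquad
L_1=(\dt+V_0\cdot\nabla)\zeta'+\int_{-1}^{\zeta_0}\Delta\phi'\,dz,\\
L_2=\zeta'+\big((\dt+V_0\cdot\nabla)\phi'\big)\big|_{z=\zeta_0}.
\end{gather*}
Indeed every other term is the product of a factor $\Oi(\gamma)$ and of $\zeta'$, $\nabla_{\tau,x,z}\phi'$ or one of their derivatives. We call $(\zeta',\phi')$ a \emph{correction of size $\eps$} if it satisfies \eqref{size} and
\begin{equation}\label{goal}
L_0+\gamma^2\rho_0,\quad L_1+\gamma^2\rho_1,\quad\nabla(L_2+\gamma^2\rho_2)=\Ot(\gamma\eps).
\end{equation}
In that case $(\zeta_a+\zeta',\phi_a+\phi')$ is a reference flow of accuracy $\eps$.

Problem \eqref{goal} is linear with real coefficients. We may therefore solve it piece by piece and take real parts at the end. The first piece is
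\[
\zeta'=0,\qquad\phi'=-\gamma^2\int_{-1}^z\cosh((z-z')|D_Y|)\,\rho_0(z')\,dz' .
\]
Up to $\Ot(\gamma^3)$ it gives $L_0=-\gamma^2\rho_0$, it adds a divergence in $Y$ to $\rho_1$, and it adds an element of $\cP(K_2)$ to $\rho_2$. We thus assume from now on that $\rho_0=0$.

\subsection{The second cell problem}

\begin{prop}\label{second}
There is a correction of size $\gamma^2$ in case {\rm(a)}, and of size $\gamma^2|\log\gamma|$ in case {\rm(b)}.
\end{prop}

\begin{proof}
We take $\zeta'=\gamma^2\zeta_2$ and $\phi'=\gamma^2\phi_2$, with $\phi_2=\mathsf c(z,D_Y)\psi_2$. If $\dt$ is replaced by $0$ and $\nabla$ by $\nabla_Y$, then $L_0$ becomes $0$ and $(L_1,L_2)$ becomes $\gamma^2\mathsf A(D_Y)(\zeta_2,\psi_2)$.

\smallskip\noindent
- \emph{Case} (a). The profiles are finite sums of modes $e^{ik\cdot Y}$. For $k\in K_2\setminus\{0\}$ the function $\cD_k$ is bounded below, and we set $(\hat\zeta_{2,k},\hat\psi_{2,k})=-\mathsf A(k)^{-1}(\hat\rho_{1,k},\hat\rho_{2,k})$. For $k=0$ we have $\hat\rho_{1,0}=0$, and we take $(-\hat\rho_{2,0},0)$. The terms containing $\gamma\partial_t$ or $\gamma\nabla_X$ are $\Ot(\gamma^3)$.

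\smallskip\noindent
- \emph{Case} (b). Now $K+K$ may accumulate at $0$. Let $\chi\in C_c^\infty(\R^d)$ equal $1$ near the origin, and set
\[
(\zeta_2,\psi_2)=-(1-\chi(D_Y/\gamma))\,\mathsf A(D_Y)^{-1}(\nabla_Y\cdot\widetilde\rho_1,\rho_2).
\]
Say that a symbol $m$ has order $n$ if $|\partial_k^\alpha m|\le C_\alpha|k|^{n-|\alpha|}$ for bounded $k\neq0$, and likewise for its derivatives in $(t,X,z)$. By scaling, the dyadic piece $|k|\sim2^{-j}$ of such a symbol has a kernel of $L^1$ norm $O(2^{-jn})$. We have
\[
\mathsf A(k)^{-1}=\frac1{\cD_k}\begin{pmatrix}ik\cdot V_0&\omega(h_0,k)^2\\-1&ik\cdot V_0\end{pmatrix},
\]
and $1/\cD_k$ has order $-2$. So $\zeta_2$ and $\nabla_{Y,z}\phi_2$ are obtained from $(\widetilde\rho_1,\rho_2)$ by symbols of order $0$, and $\phi_2$ by symbols of order $-1$. Summing over $2^{-j}\ge c\gamma$, we find in $\cP$
\[
\zeta_2,\ \nabla_{Y,z}\phi_2=O(|\log\gamma|),\qquad\gamma\phi_2=O(1).
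\]
This gives \eqref{size}. In $L_0$, $L_1$ and $\nabla L_2$, each term that we left out is $\gamma^3$ times a linear expression in derivatives of $\zeta_2$, $\nabla_Y\phi_2$ or $\gamma\phi_2$. It is therefore $\Ot(\gamma^3|\log\gamma|)$. The cutoff leaves the errors $\gamma^2\chi(D_Y/\gamma)\nabla_Y\cdot\widetilde\rho_1$ and $\gamma^2(\nabla_Y+\gamma\nabla_X)\chi(D_Y/\gamma)\rho_2$, which are both $\Ot(\gamma^3)$.
\end{proof}

\subsection{Resonant harmonics}

At a zero of $\cD_k$ the matrix $\mathsf A(k)$ cannot be inverted. We replace the stationary corrector by a superposition of the free waves emitted at earlier times.

\begin{prop}\label{third}
There is a correction of size $\gamma^{3/2}$ in case {\rm(c)}.
\end{prop}

\begin{proof}
The zero mode and the modes $k\in K$ are treated as in case (a). Fix another mode $k\in K+K$. Since $\cD_k$ is bounded below for large $|X|$, a partition of unity and the same argument reduce us to coefficients $\hat\rho_{1,k},\hat\rho_{2,k}$ supported in a compact interval $J$ of values of $X$.

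For $\xi\ne0$ the matrix $\mathsf A(\xi)$ has eigenvectors $(\pm i\omega(h_0,\xi),1)$ and eigenvalues $iH^\pm$, where $H^\pm(t,X,\xi)=\xi V_0\pm\omega(h_0,\xi)$. It is enough to consider, for one choice of sign,
\[
(\rho_1,\rho_2)=a_0(t,X)\,(\pm i\omega(h_0,k),1)\,e^{ikx},
\]
with $a_0$ smooth and supported in $X\in J$. Write $H=H^\pm$ and $H_k=H(\cdot,\cdot,k)$. Since $\cD_k=-H_k^+H_k^-$, hypothesis (c) shows that $H_k$ and $\nabla_{t,X}H_k$ never vanish together.

By the method of characteristics, the problem
\[
\partial_tS+H(t,X,\partial_XS)=0,\qquad S|_{t=t'}=kX
\]
has a smooth solution $S(t,t',X)$ with $|\partial_XS-k|\le|k|/2$, for $X\in J$ and $|t-t'|\le t_0$. The number $t_0>0$ does not depend on $\gamma$. For a smooth amplitude $a(t,t',X,z)$ supported in this region, put
\[
I[a]=\int_0^te^{iS(t,t',X)/\gamma}\,a\,dt' .
\]
Then
\begin{equation}\label{Ider}
\begin{aligned}
\partial_xI[a]&=I[i a\,\partial_XS]+\gamma I[\partial_Xa],\\
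\dt I[a]&=I[ia\,\partial_tS]+\gamma I[\partial_ta]+\gamma\,a|_{t'=t}\,e^{ikx}.
\end{aligned}
\end{equation}

\begin{lemm}\label{osc}
If $t_0$ is small enough, $I[a]$ is both $\Oi(1)$ and $\Ot(\gamma^{1/2})$.
\end{lemm}

\begin{proof}
By \eqref{Ider} and the Sobolev embedding in $z$, it suffices to prove that $|I[a]|_{L^2(dX)}\le C\gamma^{1/2}$, uniformly in $t$ and $z$. Differentiating the identity $S(t,t,X)=kX$ and the equation for $S$, we get at $t'=t$
\[
\partial_{t'}S=H_k,\qquad\partial_X\partial_{t'}S=\partial_XH_k,\qquad
\partial_{t'}^2S=\partial_tH_k+\partial_\xi H\,\partial_XH_k .
\]
These three quantities have no common zero. For small $t_0$, a finite partition of unity lets us assume that $a$ is supported in a box on which one of them is bounded away from zero.

If it is $\partial_{t'}S$, an integration by parts gives $|I[a]|\le C\gamma$. If it is $\partial^2_{t'}S$, we get $|I[a]|\le C\gamma^{1/2}$ from van der Corput's lemma \cite[Chapter VIII]{St}: on an interval where a real phase satisfies $|\varphi''|\ge\Lambda$,
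\begin{equation}\label{vdc}
\Big|\int e^{i\varphi}a\Big|\le C\Lambda^{-1/2}\Big(\sup|a|+\int|a'|\Big).
\end{equation}
In the last case the phase $S(t,t',X)-S(t,t'',X)$ has an $X$-derivative of size at least $c|t'-t''|$, and all its $X$-derivatives are $O(|t'-t''|)$. Expanding the square and integrating by parts twice in $X$, we obtain
\[
|I[a]|^2_{L^2(dX)}\le C\int_0^t\!\!\int_0^t\big(1+|t'-t''|/\gamma\big)^{-2}dt'\,dt''\le C\gamma .\qedhere
\]
\end{proof}

Choose $\chi\in C_c^\infty(-t_0,t_0)$ with $\chi(0)=1$. Put $a=\chi(t-t')a_0(t,X)$ and $\xi=\partial_XS$, and define
\[
\zeta'=-\gamma\,I[\pm i\omega(h_0,\xi)\,a],\qquad\phi'=-\gamma\,I[\mathsf c(z,\xi)\,a].
\]
The lemma gives \eqref{size} with $\eps=\gamma^{3/2}$. Now compute the $L_i$ with \eqref{Ider}. The terms in which all derivatives in $(\tau,x)$ fall on the phase cancel. For $L_0$ this is because $\dz\mathsf c=\xi^2\int_{-1}^z\mathsf c$, and for $(L_1,L_2)$ it is because
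\[
\big(i\partial_tS+\mathsf A(\xi)\big)(\pm i\omega(h_0,\xi),1)=0 .
\]
The boundary terms at $t'=t$ contribute $-\gamma^2(\rho_1,\rho_2)$. All other terms have the form $\gamma^jI[\widetilde a]$ with $j\ge2$, so they are $\Ot(\gamma^{5/2})$. This proves \eqref{goal}.
\end{proof}

\begin{rema}\label{sard}
Let $d=1$. On the set $\{0<V_0^2<h_0\}$, the equation $\tanh(h_0k_c)=k_cV_0^2$ defines a smooth function $k_c(t,X)>0$. For $k\neq0$ the zeros of $\cD_k$ lie in this set, and there $\cD_k$ is a smooth positive multiple of $k_c-|k|$. So {\rm(c)} says that finitely many numbers $|k|$ are regular values of $k_c$. By Sard's theorem, if $K$ is finite, the bottom $b(\lambda Y)$ satisfies {\rm(c)} for almost every $\lambda>0$.
\end{rema}

\section{Stability with uniform estimates}\label{sec:stab}

We fix a reference flow, and use the coordinates of Section \ref{sec:flat}. For a smooth solution, set
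\[
N_s=\delta+|\eta|_s+\|v\|_s,\qquad\cU=(\eta,v,q,Z_0\eta,Z_0v,Z_0q),
\]
where $\cU$ is viewed as a function on $\Omega_0$. In Sections \ref{sec:press}--\ref{sec:disp} we assume that
\begin{equation}\label{boot}
N_{20}\le\gamma^{1/2}.
\end{equation}
In an estimate of order $s$, the constant hidden in the sign $\lesssim$ may depend on $s$ and on an upper bound for $N_{s-1}$, but not on $N_s$. For instance, the product rule gives $\|f\|_s+\|\nb R_0\|_s+|R_1|_s\lesssim\gamma N_s$.

\subsection{Estimates of the pressure}\label{sec:press}

\begin{lemm}\label{pressure}
For $s\ge10$, one has $\|q\|_s+\|\cU\|_{s-1}\lesssim N_s$.
\end{lemm}

\begin{proof}
The trace theorem and \eqref{pertsurf} give $|Z_0\eta|_{s-1}\lesssim N_s$. The field $\dt v$ is divergence free and tangent to the bottom. Hence $q$ solves \eqref{ell}, with $F$ as in \eqref{pert} and $g^0=\eta+G_1$. Here $A_{s-1}\lesssim N_s$ and $A_{s-2}\lesssim1$. Lemma \ref{elliptic} and Poincar\'e's inequality give $\|q\|_s\lesssim N_s$. Next, the identity $Z_0v=-F-\nb q+(Z_0\sigma)\dz v$ gives $\|Z_0v\|_{s-1}\lesssim N_s$.

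Finally, $Z_0q$ solves \eqref{ell} with source $Z_0\widetilde F+(Z_0P)Zq$ and boundary value $Z_0g^0$. By the preceding bounds these are $\lesssim N_s$ in $H^{s-2}$ and $H^{s-1}$ respectively. The first estimate of Lemma \ref{elliptic} yields $\|Z_0q\|_{s-1}\lesssim N_s$.
\end{proof}

For $s\ge20$, let $\ell=\lfloor s/2\rfloor+2$ and $m_s=\|\cU\|_{W^{\ell,\infty}(\Omega_0)}$. Since $H^{s-2}\subset W^{\ell+1,\infty}$, interpolation and the lemma at order $s-1$ give
\begin{equation}\label{interp}
m_s\lesssim\|\cU\|_{L^\infty}^{\theta}\,N_{s-1}^{1-\theta},\qquad\theta=\frac1{\ell+1}.
\end{equation}
The Taylor coefficient $\mathfrak a=1-(\dz p_*+\dz q)|_{z=\zeta}$ and the surface velocity satisfy
\begin{equation}\label{taylor}
|\mathfrak a-1|+|\dt\mathfrak a|+|\nabla\mathfrak a|+|\nabla(V|_{z=\zeta})|\le C(\gamma+m_{20}).
\end{equation}
In particular $1/2\le\mathfrak a\le2$, by \eqref{boot}.

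\subsection{Energy estimates}

For $1\le|\alpha|\le s$ and $g=v$ or $q$, let $g_\alpha=Z^\alpha g-(Z^\alpha\sigma)\dz g$ be the good unknown. Define
\[
\cE_s=\delta^2+\cE_0+\frac12\sum_{1\le|\alpha|\le s}\Big(\int_\Omega|v_\alpha|^2\,dx\,dz+\int_{\R^d}\mathfrak a\,(\partial^\alpha\eta)^2\,dx\Big).
\]

\begin{prop}\label{high}
For $s\ge20$, one has $N_s^2\lesssim\cE_s\lesssim N_s^2$ and
\[
\frac{d\cE_s}{d\tau}\lesssim(\gamma+m_s)\,\cE_s .
\]
\end{prop}

\begin{proof}
- \emph{Equivalence of the norms.} We have $\|v_\alpha-Z^\alpha v\|_0\lesssim\|v\|_1+|\eta|_s$, which gives $\cE_s\lesssim N_s^2$. For the converse, let $y=\dz v$ and $Z'=(Z_1,\dots,Z_d)$. The second line of \eqref{pert} gives
\[
y_z-\nabla\sigma\cdot y_H=-Z'\cdot v_H,\qquad y_H+y_z\nabla\sigma=Z'v_z-\nabla R_0 .
\]
This system has determinant $1+|\nabla\sigma|^2$. So $Z_rv$ is a linear combination of $Z'v$ and $\nabla R_0$, with coefficients that are smooth in $(h,\nabla\sigma)$. Trading vertical for horizontal derivatives one at a time, we find
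\[
\|v\|_s\lesssim\sum_{|\alpha|\le s}\|Z^\alpha v\|_0+\|v\|_{s-1}+|\eta|_s+\delta\lesssim\cE_s^{1/2}+\|v\|_{s-1}.
\]
The last term is absorbed by interpolation between $\|v\|_0$ and $\|v\|_s$.

\smallskip\noindent
- \emph{Interior equations.} Call a function \emph{negligible} if its $L^2$ norm is $\lesssim(\gamma+m_s)N_s$. For $i\in\{0,\dots,d,r\}$, set
\[
\mathcal C_i=\sum_{0<\beta<\alpha}\binom\alpha\beta(Z^\beta Z_i\sigma)\,Z^{\alpha-\beta}\dz g-(Z^\alpha\sigma)\,Z_i\dz g .
\]
Applying $Z^\alpha$ to $Z_rg=h\dz g$ and to $Z_ig=\partial_ig+(Z_i\sigma)\dz g$, we obtain
\[
\dz g_\alpha=Z^\alpha\dz g+\frac{\mathcal C_r}h,\qquad
\partial_ig_\alpha=Z^\alpha\partial_ig+\mathcal C_i-\frac{Z_i\sigma}{h}\,\mathcal C_r\quad(0\le i\le d).
\]
In $\mathcal C_i$ the function $\sigma$ always carries a horizontal derivative, so \eqref{sigma} applies. The part $O(\gamma)$ multiplies a function whose $L^2$ norm is $\lesssim N_s$, by Lemma \ref{pressure}. The other part is a product of two factors. The one with fewer derivatives is $\lesssim m_s$ in $L^\infty$, and the other is $\lesssim N_s$ in $L^2$, by the same lemma. Hence $\mathcal C_i$ is negligible.

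The same argument, with $u=u_*+v$ and \eqref{slow}, shows that $[Z^\alpha,u]\cdot\nb v$ and $Z^\alpha(v\cdot\nb u_*+f)$ are negligible. Applying $Z^\alpha$ to \eqref{pert}, we conclude that
\begin{equation}\label{interior}
(\dt+u\cdot\nb)v_\alpha+\nb q_\alpha\quad\text{and}\quad\nb\cdot v_\alpha\quad\text{are negligible}.
\end{equation}

\smallskip\noindent
- \emph{Surface conditions.} The first equation of \eqref{pertsurf} gives $q_\alpha=\mathfrak a\,\partial^\alpha\eta+e_\alpha$ on the surface, where
\[
e_\alpha=\big(\partial^\alpha[G_1(\cdot,\eta)]-(\partial_\eta G_1)\,\partial^\alpha\eta\big)-(\partial^\alpha\zeta_*)\,\dz q|_{z=\zeta}.
\]
The first group contains at most $s-1$ derivatives of $\eta$ and vanishes with $\eta$. So $|e_\alpha|_1\lesssim\gamma N_s$. Thus \eqref{interior} remains true with $q_\alpha$ replaced by $\widetilde q_\alpha=q_\alpha-e_\alpha(\tau,x)$, and $\widetilde q_\alpha=\mathfrak a\,\partial^\alpha\eta$ on the surface.

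Now apply $\partial^\alpha$ to the second equation of \eqref{pertsurf}. The terms containing $\nabla\partial^\alpha\eta$ add up to $V\cdot\nabla\partial^\alpha\eta$. Apart from these, from $\dt\partial^\alpha\eta$ and from $Z^\alpha v\cdot\bn$, each term contains at most $s$ derivatives of $\eta$ and $s-1$ derivatives of $v$. Each also has a factor $\lesssim\gamma+m_s$. By the trace theorem,
\begin{equation}\label{kinematic}
(\dt+V\cdot\nabla)\partial^\alpha\eta-v_\alpha\cdot\bn\quad\text{is negligible on the surface}.
\end{equation}

\smallskip\noindent
- \emph{Bottom condition.} On the bottom, $v_\alpha\cdot\bn=-[Z^\alpha,\bn]\cdot v-(\partial^\alpha B)\,\dz v\cdot\bn$. All derivatives of $B$ are $O(\gamma)$, and the traces of $v$ and $q$ are $\lesssim N_s$ in $H^{s-1/2}$. Therefore
\begin{equation}\label{bottom}
|v_\alpha\cdot\bn|_{1/2}\lesssim\gamma N_s,\qquad|\widetilde q_\alpha|_{-1/2}\lesssim N_s\qquad\text{on }z=B.
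\end{equation}

\smallskip\noindent
- \emph{Conclusion.} Multiply the first expression in \eqref{interior} by $v_\alpha$ and integrate by parts over $\Omega$. The term $\int_\Omega\widetilde q_\alpha\nb\cdot v_\alpha$ is controlled since $\|\widetilde q_\alpha\|_0\lesssim N_s$, and the bottom term is controlled by \eqref{bottom}. Up to errors $\lesssim(\gamma+m_s)N_s^2$, we get
\[
\frac{d}{d\tau}\,\frac12\int_\Omega|v_\alpha|^2
=-\int_{\R^d}\mathfrak a\,\partial^\alpha\eta\;(v_\alpha\cdot\bn)|_{z=\zeta}
=-\frac d{d\tau}\,\frac12\int_{\R^d}\mathfrak a\,(\partial^\alpha\eta)^2 .
\]
The second equality uses \eqref{kinematic} and \eqref{taylor}. It remains to sum over $\alpha$ and to add Proposition \ref{relative}.
\end{proof}

\subsection{A dispersive estimate}\label{sec:disp}

The Sobolev embedding bounds $\int m_s\,d\tau$ by $C\gamma^{-1}\sup N_s$. This is not small when $\delta\ge\gamma$. The next proposition gains a power of $\gamma$.

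\begin{prop}\label{disp}
There is $\nu>0$ with the following property. If $N_{20}\le\overline N\le\gamma^{1/2}$ on $[0,\tau_1]$, where $\tau_1\le T/\gamma$, then
\[
\int_0^{\tau_1}\|\cU\|_{L^\infty}\,d\tau\le C\gamma^{\nu-1}\,\overline N .
\]
\end{prop}

\begin{proof}
Split $[0,\tau_1]$ into $O(\gamma^{-1/2})$ intervals $I$ of length at most $\gamma^{-1/2}$. By the Cauchy--Schwarz inequality it suffices to prove that
\begin{equation}\label{short}
\|\cU\|_{L^2(I;L^\infty)}\le C\gamma^{\nu-1/4}\,\overline N .
\end{equation}
Lemma \ref{pressure} gives $\|\cU\|_{19}\le C\overline N$. In this proof all functions are written in the coordinates $(\tau,x,r)$, and $D=-i(Z_1,\dots,Z_d)$.

\smallskip\noindent
- \emph{Freezing the coefficients.} Let $\chi\in C_c^\infty(\R^d)$ equal $1$ on $[0,1]^d$, and put $\chi_j=\chi(\gamma^{1/2}x-j)$ for $j\in\Z^d$. Let $\bar h$ and $\bar V$ be the values of $h_0$ and $V_0$ at $x=\gamma^{-1/2}j$ and at the left endpoint $\tau_I$ of $I$. On $I\times\operatorname{supp}\chi_j$, the functions
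\[
h-\bar h,\qquad u-(\bar V,0),\qquad\nabla\sigma,\qquad\nabla\chi_j,\qquad Z_0\sigma,\qquad Z_0u
\]
are $O(\gamma^{1/2})$ in $W^{12,\infty}$. Taking the divergence of the first equation of \eqref{pert}, and its normal component on the bottom, we also have
\begin{gather*}
\Delta_{x,z}q=-\operatorname{tr}\big(\nb v\,\nb(u+u_*)\big)-\nb\cdot f,\\
\bn\cdot\nb q=-\nabla^2B(V,v_H)-\bn\cdot(v\cdot\nb u_*+f)\quad\text{on }z=B .
\end{gather*}
We multiply by $\chi_j$ these two equations, the first equation of \eqref{pertsurf}, and the $Z_0$-derivatives of all three. We do the same with \eqref{pert} and with the second equation of \eqref{pertsurf}.

Write $(\eta_j,v_j,q_j)=\chi_j(\eta,v,q)$ and $w_j=v_{j,z}|_{r=0}$. Put $\overline\partial=Z_0+i\bar V\cdot D$ and $\overline\nabla=(iD,\bar h^{-1}Z_r)$, and let $\overline\Delta=\overline\nabla\cdot\overline\nabla$. We obtain
\[
\begin{array}{ll}
\overline\partial v_j+\overline\nabla q_j\approx0,\quad\overline\nabla\cdot v_j\approx0,\quad\overline\nabla\wedge v_j\approx0&\text{in }\Omega_0,\\[1mm]
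\overline\Delta q_j\approx0,\quad\overline\Delta Z_0q_j\approx0&\text{in }\Omega_0,\\[1mm]
v_{j,z}\approx0,\quad Z_rq_j\approx0,\quad Z_rZ_0q_j\approx0&\text{on }r=-1,\\[1mm]
\overline\partial\eta_j\approx w_j,\quad q_j\approx\eta_j,\quad Z_0q_j\approx Z_0\eta_j&\text{on }r=0 .
\end{array}
\]
Here $\approx$ denotes equality up to an error whose $H^6$ norm is at most $e_j(\tau)$. Each error is supported in $\operatorname{supp}\chi_j$. It is a sum of residual terms and of products of a coefficient $O(\gamma^{1/2})$ with a derivative of $\cU$ of order at most two. The supports have bounded overlap, so we can take
\begin{equation}\label{ej}
\sum_je_j(\tau)^2\le C\gamma\overline N^2 .
\end{equation}

Solving the constant coefficient elliptic problems gives, up to errors $O(e_j)$ in $H^5$,
\begin{gather*}
(q_j,Z_0q_j)=\frac{\cosh(\bar h(r+1)|D|)}{\cosh(\bar h|D|)}\,\big(\eta_j,\ w_j-i\bar V\cdot D\eta_j\big),\\
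v_{j,z}=\frac{\sinh(\bar h(r+1)|D|)}{\sinh(\bar h|D|)}\,w_j,\qquad
|D|^2v_{j,H}=\bar h^{-1}\,iD\,Z_rv_{j,z}.
\end{gather*}
Let $\overline\omega=\omega(\bar h,D)$. The trace of the vertical momentum equation is then $\overline\partial w_j=-\overline\omega^2\eta_j+O(e_j)$ in $H^2$.

Let $\lambda\ge2$, and let $\Pi$ be the Fourier projection on $\lambda^{-1}\le|\xi|\le\lambda$. The functions $a_\pm=\Pi(w_j\pm i\overline\omega\eta_j)$ satisfy
\begin{equation}\label{half}
\overline\partial a_\pm=\pm i\overline\omega a_\pm+O(e_j)\quad\text{in }L^2 .
\end{equation}
The formulas above, with the equations for $\overline\partial v_j$ and $\overline\partial\eta_j$, express every component of $\Pi(\chi_j\cU)$ in terms of $a_\pm$:
\begin{equation}\label{repr}
\Pi(\chi_j\cU)=\sum_\pm\mathsf m_\pm(r,D)a_\pm+O(\lambda^ne_j)\quad\text{in }H^2(\Omega_0)\subset L^\infty .
\end{equation}
Here $|\mathsf m_\pm|+|\partial_r\mathsf m_\pm|\le C\lambda^n$, and $n\geq1$ is an absolute constant, which we allow to increase below.

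\smallskip\noindent
- \emph{Dispersion.} Consider $\varrho\mapsto\omega(\bar h,\varrho)=\sqrt{g_1g_2}$, with $g_1=\varrho$ and $g_2=\tanh(\bar h\varrho)$. Then
\[
\frac{\omega''}{\omega}=\frac{g_2''}{2g_2}-\frac14\Big(\frac{g_1'}{g_1}-\frac{g_2'}{g_2}\Big)^2<0 .
\]
Moreover $\omega''\sim-\bar h^{5/2}\varrho$ at $0$ and $\omega''\sim-\frac14\varrho^{-3/2}$ at infinity. Hence $|\omega''|\ge c\lambda^{-3/2}$ on $[\lambda^{-1},\lambda]$, uniformly in $j$. By \eqref{vdc} in the radial variable, the kernel of $e^{\pm i\tau\overline\omega}\Pi$ is bounded by $C\lambda^2|\tau|^{-1/2}$. Young's inequality in time and the $TT^*$ argument give
\[
|e^{\pm i\tau\overline\omega}\Pi g|_{L^2(I;L^\infty)}\le C\lambda|I|^{1/4}|g|_0\le C\lambda\gamma^{-1/8}|g|_0 .
\]
Transport by the constant vector $\bar V$ does not change this norm. We apply Duhamel's formula to \eqref{half}, and we use $\sup_r|g|\le\int_{-1}^0(|g|+|\partial_rg|)\,dr$ in \eqref{repr}. This yields
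\[
\|\Pi(\chi_j\cU)\|_{L^2(I;L^\infty)}\le C\lambda^n\gamma^{-1/8}\Big(\|\chi_j\cU(\tau_I)\|_1+\int_Ie_j\,d\tau\Big)+C\lambda^n|e_j|_{L^2(I)} .
\]
By \eqref{ej} and Minkowski's inequality, the $\ell^2$ norm in $j$ of the right side is at most $C\lambda^n\gamma^{-1/8}\overline N$.

\smallskip\noindent
- \emph{The other frequencies.} The Cauchy--Schwarz inequality in $\xi$ gives
\[
\|(1-\Pi)(\chi_j\cU)\|_{L^\infty}\le C\lambda^{-1/2}\|\chi_j\cU\|_3\le C\lambda^{-1/2}\overline N .
\]
Since $\|\cU\|_{L^\infty}\le\sup_j\|\chi_j\cU\|_{L^\infty}$, we arrive at
\[
\|\cU\|_{L^2(I;L^\infty)}\le C\big(\lambda^n\gamma^{-1/8}+\lambda^{-1/2}\gamma^{-1/4}\big)\overline N .
\]
The choice $\lambda=\gamma^{-1/(16n)}$ proves \eqref{short} with $\nu=1/(32n)$.
\end{proof}

\subsection{Stability of reference flows}

\begin{thm}\label{stability}
Consider a reference flow with $0<\delta\le\gamma|\log\gamma|$, and initial data such that $N_s(0)\le C_s\delta$ for every $s$. For small $\gamma$ the solution exists on $[0,T/\gamma]$, and there $N_s\le C'_s\delta$ for every $s$.
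\end{thm}

\begin{proof}
As long as \eqref{boot} holds, the depth is bounded below and $\nabla^2B(V,V)=O(\gamma)$, so Theorem \ref{local} applies. Let $\Lambda>C_{20}$, and take $\gamma$ so small that $\Lambda\delta\le\gamma^{1/2}$. Suppose that $N_{20}\le\Lambda\delta$ on $[0,\tau_1]$. If also $N_{s-1}\le\Lambda'\delta$ on this interval, then \eqref{interp}, H\"older's inequality and Proposition \ref{disp} give
\begin{equation}\label{intm}
\int_0^{\tau_1}m_s\,d\tau\lesssim(\Lambda+\Lambda')\,\gamma^{\nu\theta-1}\delta\le(\Lambda+\Lambda')\,\gamma^{\nu\theta}|\log\gamma| .
\end{equation}
For $s=20$ we can take $\Lambda'=\Lambda$. The constants do not depend on $\Lambda$, because $N_{20}\le1$. Proposition \ref{high} and Gronwall's lemma yield
\[
N_{20}\le C\delta\exp\big(CT+C\Lambda\gamma^{\nu\theta}|\log\gamma|\big)\quad\text{on }[0,\tau_1].
\]
Choose $\Lambda\ge4Ce^{CT}$, and then $\gamma$ small. The right side is at most $\Lambda\delta/2$. By continuity, $N_{20}\le\Lambda\delta$ as long as the solution exists in $[0,T/\gamma]$.

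For $s>20$ we use induction. If $N_{s-1}\le C'_{s-1}\delta$, the integral \eqref{intm} is bounded, and Proposition \ref{high} gives $N_s\le C_s'\delta$. No further smallness of $\gamma$ is needed.

Suppose finally that the maximal interval of existence is $[0,\tau^*)$ with $\tau^*\le T/\gamma$. For fixed $\gamma$, the pair $(\zeta,\nabla\psi)$ and its time derivative are bounded in every $H^s$ on this interval. So the pair has a limit in $H^\infty$ at $\tau^*$, which satisfies \eqref{boot}. Theorem \ref{local} continues the solution past $\tau^*$, a contradiction.
\end{proof}

\section{Justification of the homogenized model}

\subsection{Convergence analysis}

We begin with the statement that needs only \eqref{NR}. Measure the distance to the shallow water flow by
\[
\mathsf d(t)^2=\int_{\R^d}(\zeta-\zeta_0)^2\,dX+\int_\Omega|u-(V_0,0)|^2\,dX\,dz .
\]

\begin{thm}\label{energythm}
Assume \eqref{NR} and let $M>\sup\zeta_0$. There are $C$ and $\gamma_0>0$ such that, for $\gamma\le\gamma_0$, every smooth solution of \eqref{WW} on $[0,T']\subset[0,T]$ with $\zeta\le M$ satisfies $\mathsf d(t)\le C(\mathsf d(0)+\gamma)$ on $[0,T']$.
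\end{thm}

\begin{proof}
Use the reference flow of Proposition \ref{first}, for which $\gamma^d\delta^2=\gamma^2$. Proposition \ref{relative} and Gronwall's lemma give $\gamma^d\cE_0(\tau)\le C(\gamma^d\cE_0(0)+\gamma^2)$ for $\tau\le T'/\gamma$. Since $\zeta_*-\zeta_0$ and $u_*-(V_0,0)$ are $\Ot(\gamma)$, the quantities $\gamma^d\cE_0+\gamma^2$ and $\mathsf d^2+\gamma^2$ are comparable.
\end{proof}

We now come to the main theorem.

\begin{thm}\label{main}
Assume \eqref{NR} and one of {\rm(a)}, {\rm(b)}, {\rm(c)}. Let $\eps$ be $\gamma^2$, $\gamma^2|\log\gamma|$ or $\gamma^{3/2}$ accordingly. Consider initial data that satisfy \eqref{err} at $t=0$ for every $s$, for instance $(\zeta_a,\psi_a)|_{t=0}$. Then there is $\gamma_0>0$ such that, for $\gamma\le\gamma_0$, the system \eqref{WW} has a unique smooth solution on $[0,T]$ with these data. For every $s$,
\[
\sup_{0\le t\le T}\Big(|\zeta-\zeta_a|_{H^s_\gamma}+|\nabla_X\psi-\nabla_X\psi_a|_{H^s_\gamma}\Big)\le C_s'\,\eps .
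\]
Moreover $|\zeta-\zeta_0|+|u-(V_0,0)|\le C(\gamma+\gamma^{-d/2}\eps)$ at every point. This last bound is $O(\gamma)$, except in case {\rm(b)} with $d=2$, where it is $O(\gamma|\log\gamma|)$.
\end{thm}

\begin{proof}
Let $(\zeta_*,\phi_*)=(\zeta_a+\zeta',\phi_a+\phi')$ be the reference flow given by Proposition \ref{second} or \ref{third}. In each case $\delta=\gamma^{-d/2}\eps\le\gamma|\log\gamma|$. By \eqref{size} and the formula for $\phi_1$,
\begin{gather*}
\zeta_*=\zeta_a+\Ot(\eps),\\
\nabla(\phi_*|_{z=\zeta_*})=V_0+\gamma\nabla_Y\psi_1+\Ot(\eps)=\nabla_X\psi_a+\Ot(\eps).
\end{gather*}
Put $g=\phi-\phi_*$ and $g^0=g|_{z=\zeta}$. Recall that $\nabla(\phi|_{z=\zeta})=\nabla_X\psi$ and $\dz\phi_*=\Oi(\gamma)$. So, whenever $|\eta|_s=O(\delta)$ for all $s$, we have
\begin{equation}\label{trace}
\big|\nabla g^0-\nabla_X(\psi-\psi_a)\big|_s=O(\delta)\quad\text{for all }s .
\end{equation}

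At $t=0$ the hypothesis and \eqref{trace} give $|\eta|_s+|\nabla g^0|_s=O(\delta)$ for all $s$. By \eqref{pert}, $g$ solves \eqref{ell} with $F=R_0\ez$. Lemma \ref{elliptic} then gives $\|v(0)\|_s=O(\delta)$ for all $s$.

Theorem \ref{stability} now provides the solution on $[0,T]$, with $N_s=O(\delta)$ for all $s$. Since $\nb g=v-R_0\ez$, the trace theorem gives $|\nabla g^0|_s=O(\delta)$. With \eqref{trace} and the relation $|\cdot|_{H^s_\gamma}=\gamma^{d/2}|\cdot|_s$, this is the stated estimate. The pointwise bound follows from the definition of a reference flow, \eqref{slow} and the Sobolev embedding.
\end{proof}

\subsection{Necessity of the nonresonance condition}\label{sec:bragg}

It is observed in \cite{CLS} that the linear corrector equation has growing solutions at a resonance. The next result concerns the nonlinear equations \eqref{WW}, with any initial data. In this section $b=\sum\hat b_ke^{ik\cdot Y}$ is either a finite sum or any smooth periodic function.

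\begin{thm}\label{braggthm}
Suppose that $\cD_k(t_1,X_1)=0$ for some $(t_1,X_1)\in[0,T]\times\R^d$ and some $k\ne0$ with $\hat b_k\ne0$. Let
\[
\mathcal N=\{(t,X):\ 0<t<T,\ |t-t_1|+|X-X_1|<\gamma^{1/2}\}.
\]
There is $c>0$ such that, for small $\gamma$, every smooth solution of \eqref{WW} defined at these times satisfies
\[
e:=\sup_{\mathcal N}\Big(|\zeta-\zeta_0|+\sup_z|u-(V_0,0)|\Big)\ge c\,\gamma^{1/2}.
\]
\end{thm}

\begin{proof}
We may assume that $e\le\gamma^{1/2}$. The idea is to test the Euler equations against the resonant wave. Let $\chi\ge0$ be a fixed nonzero bump function of $\gamma^{-1/2}(t-t_1,X-X_1)$, supported in $\mathcal N$. Its derivatives of order $j$ in $(\tau,x)$ are $O(\gamma^{j/2})$. Let $|\mathcal N|$ be the measure of $\mathcal N$ for $d\tau\,dx$. Put $\varpi=k\cdot V_0(t_1,X_1)$, which is not zero because $\cD_k(t_1,X_1)=0$. Define
\[
\Theta=\cosh(|k|(z+1))\,e^{ik\cdot x},\qquad
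\Xi=\Big(\chi\nabla\Theta,\ -\nabla\cdot\int_B^z\chi\nabla\Theta\,dz'\Big).
\]
The field $\Xi$ is divergence free and tangent to the bottom. Moreover $\Xi-\chi\nb\Theta$ and its first derivatives are $O(\gamma^{1/2})$.

Since $p-z$ vanishes on the surface, $\int_\Omega\nb p\cdot\Xi=\int_\Omega\Xi_z$. Integrating in $\tau$ the time derivative of $\int_\Omega(u\cdot\Xi-2i\varpi\chi\Theta)$, we deduce from \eqref{euler} that
\[
\mathcal J(\zeta,u):=\iint\!\!\int_B^\zeta\mathcal L(u)\,dz\,dx\,d\tau=0,
\]
where
\[
\mathcal L(u)=u\cdot(\dt+u\cdot\nb)\Xi-\Xi_z-2i\varpi(\dt+u\cdot\nb)(\chi\Theta).
\]
We estimate $\mathcal J(\zeta_0,U)$, with $U=(V_0,0)$, in two ways.

\smallskip\noindent
- \emph{Upper bound.} On $\mathcal N$ we have $k\cdot V_0=\varpi+O(\gamma^{1/2})$. In the part of $\mathcal L(U+w)$ that is linear in $w$, the leading terms are $2i\varpi\chi\,w\cdot\nb\Theta$ and its opposite. Hence $\mathcal L(u)-\mathcal L(U)=O(\gamma^{1/2}e+e^2)$. Also
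\begin{equation}\label{LU}
\mathcal L(U)=\chi\,(\varpi^2\Theta-\dz\Theta)+O(\gamma^{1/2}).
\end{equation}
The resonance condition says that $\varpi^2\Theta-\dz\Theta$ vanishes at $z=\zeta_0(t_1,X_1)$. So $\mathcal L(U)=O(\gamma^{1/2})$ between $\zeta_0$ and $\zeta$. It follows that
\[
|\mathcal J(\zeta_0,U)|=|\mathcal J(\zeta_0,U)-\mathcal J(\zeta,u)|\le C\gamma^{1/2}e\,|\mathcal N| .
\]

\smallskip\noindent
- \emph{Explicit computation.} Let $\mathcal L^\flat$ be $\mathcal L(U)$ with $B$ replaced by $-1$ in the definition of $\Xi$. Since $U$ is horizontal, $\mathcal L(U)-\mathcal L^\flat=\nabla\cdot\int_B^{-1}\chi\nabla\Theta\,dz'$, which is the divergence of a function of size $O(\gamma)$ independent of $z$. After an integration by parts against $\zeta_0-B$, it contributes $O(\gamma^2)|\mathcal N|$.

Next, $\int_{-1}^{\zeta_0}\mathcal L^\flat\,dz$ is $e^{ik\cdot x}$ times a function whose derivatives of order $j$ are $O(\gamma^{j/2})$. Repeated integration by parts shows that it also contributes $O(\gamma^2)|\mathcal N|$. By \eqref{LU}, what remains is
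\[
-\int_{-1}^B\mathcal L^\flat\,dz=-\gamma\varpi^2\chi\,b\,e^{ik\cdot x}+O(\gamma^{3/2}).
\]
Therefore
\[
\mathcal J(\zeta_0,U)=-\gamma\varpi^2\,\hat b_{-k}\iint\chi\,dx\,d\tau+O(\gamma^{3/2})|\mathcal N| .
\]
Since $|\hat b_{-k}|=|\hat b_k|\neq0$ and $\iint\chi\ge c|\mathcal N|$, the two estimates give $\gamma\le C\gamma^{1/2}e$.
\end{proof}

\begin{rema}
For $d=1$, a smooth periodic bottom with zero mean, and almost every period, Theorems \ref{main} and \ref{braggthm} give an alternative. If \eqref{NR} holds, the solution issued from \eqref{ansatz} exists on $[0,T]$ and stays uniformly within $C\mu^{1/2}$ of the shallow water flow. If \eqref{NR} fails, no solution on $[0,T]$ stays uniformly closer to it than $c\mu^{1/4}$.
\end{rema}

\begin{thebibliography}{99}

\bibitem{ABZ} T. Alazard, N. Burq and C. Zuily, \emph{Strichartz estimates and the Cauchy problem for the gravity water waves equations}, arXiv:1404.4276.

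\bibitem{Al} S. Alinhac, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations \textbf{14} (1989), 173--230.

\bibitem{AL} B. Alvarez-Samaniego and D. Lannes, \emph{Large time existence for 3D water-waves and asymptotics}, Invent. Math. \textbf{171} (2008), 485--541.

\bibitem{BC} H. Bahouri and J.-Y. Chemin, \emph{\'Equations d'ondes quasilin\'eaires et estimations de Strichartz}, Amer. J. Math. \textbf{121} (1999), 1337--1377.

\bibitem{CGLS} W. Craig, M. Gazeau, C. Lacave and C. Sulem, \emph{Bloch theory and spectral gaps for linearized water waves}, SIAM J. Math. Anal. \textbf{50} (2018), 5477--5501.

\bibitem{CGNS} W. Craig, P. Guyenne, D. Nicholls and C. Sulem, \emph{Hamiltonian long-wave expansions for water waves over a rough bottom}, Proc. R. Soc. A \textbf{461} (2005), 839--873.

\bibitem{CLS} W. Craig, D. Lannes and C. Sulem, \emph{Water waves over a rough bottom in the shallow water regime}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{29} (2012), 233--259.

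\bibitem{Fr} T. Fradin, \emph{Free-surface Euler equations with density variations, and shallow-water limit}, arXiv:2507.06889.

\bibitem{FM} T. Fradin and B. Melinand, \emph{Large-time existence for the gravity water waves equations}, arXiv:2611.32994.

\bibitem{GL} A. Gloria and D. Lee, \emph{Consistency analysis for combined homogenization and shallow water limit of water waves}, arXiv:2605.05869.

\bibitem{IPTT} M. Ifrim, B. Pineau, D. Tataru and M. A. Taylor, \emph{Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations}, arXiv:2309.05625.

\bibitem{Ig} T. Iguchi, \emph{A shallow water approximation for water waves}, J. Math. Kyoto Univ. \textbf{49} (2009), 13--55.

\bibitem{KN} T. Kano and T. Nishida, \emph{Sur les ondes de surface de l'eau avec une justification math\'ematique des \'equations des ondes en eau peu profonde}, J. Math. Kyoto Univ. \textbf{19} (1979), 335--370.

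\bibitem{La} D. Lannes, \emph{Well-posedness of the water-waves equations}, J. Amer. Math. Soc. \textbf{18} (2005), 605--654.

\bibitem{Lax} P. D. Lax, \emph{Asymptotic solutions of oscillatory initial value problems}, Duke Math. J. \textbf{24} (1957), 627--646.

\bibitem{MR} N. Masmoudi and F. Rousset, \emph{Uniform regularity and vanishing viscosity limit for the free surface Navier--Stokes equations}, Arch. Ration. Mech. Anal. \textbf{223} (2017), 301--417.

\bibitem{Pa} M. O. Paulsen, \emph{The shallow-water limit of linear water waves over a discontinuous bottom}, arXiv:2609.10170.

\bibitem{RP} R. Rosales and G. Papanicolaou, \emph{Gravity waves in a channel with a rough bottom}, Stud. Appl. Math. \textbf{68} (1983), 89--102.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{Wi} E. Wiedemann, \emph{Weak-strong uniqueness in fluid dynamics}, arXiv:1705.04220.

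\bibitem{Zh} F. Zheng, \emph{Long-term regularity of 3D gravity water waves}, arXiv:1910.01912.

\end{thebibliography}

\end{document}
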